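# A short proof of Zhong's multiplicative Belinschi–Nica identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved that, on the unit circle, the relation $\Sigma_\lambda(\eta_\nu(z))=z/\eta_\mu(z)$ is preserved when $\nu$ evolves by free unitary Brownian motion and $\mu$ evolves by the Arizmendi–Hasebe semigroup $\mathbb M_t$. We prove this in about a page, using only the definition of freeness and Herglotz's theorem. One argument covers every $\nu$, including those of mean zero. It uses no subordination theorem, and it constructs the fractional free convolution power in the statement instead of assuming that it exists.

## 1. The theorem

Let $\mathbb D$ be the open unit disc and $\mathcal M$ the set of probability measures on the unit circle $\mathbb T$. For $\alpha\in\mathcal M$, define $\eta_\alpha$ by

$$
\frac1{1-\eta_\alpha(z)}=\int_{\mathbb T}\frac{d\alpha(\xi)}{1-z\xi},\qquad z\in\mathbb D. \tag{1}
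$$

Herglotz's theorem, applied to $(1+\eta)/(1-\eta)$, says:

> **(H)** The map $\alpha\mapsto\eta_\alpha$ is a bijection from $\mathcal M$ onto the set of analytic maps $\mathbb D\to\mathbb D$ that fix $0$.

The mean of $\alpha$ is $\eta_\alpha'(0)$. If it is nonzero, then $\Sigma_\alpha(w)=\eta_\alpha^{-1}(w)/w$ is analytic near $0$ and determines $\alpha$, and $\Sigma_\alpha(0)$ is the reciprocal of the mean.

**Free convolution.** An element $x$ of a $C^*$-probability space $(\mathcal A,\varphi)$ is *centred* if $\varphi(x)=0$. Unitaries $a,b$ are *free* if every nonempty product of centred elements taken alternately from $C^*(a)$ and $C^*(b)$ is centred. If $a,b$ are free with laws $\alpha,\beta$, then $\alpha\boxtimes\beta$ is the law of $ab$.

The free normal law $\lambda_t\in\mathcal M$, for $t\ge0$, is defined by

$$
\Sigma_{\lambda_t}=e^{tg},\qquad g(w)=\frac12\,\frac{1+w}{1-w}.
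$$

This formula extends $\Sigma_{\lambda_t}$ to $\mathbb D$. We write $\lambda=\lambda_1$.

**Convolution powers.** Let $\mathcal M^*$ be the set of $\mu\in\mathcal M$ for which $\eta_\mu(z)/z$ has no zero in $\mathbb D$, and put $k_\mu(z)=z/\eta_\mu(z)$. Suppose that $\mu\in\mathcal M^*$ has positive mean. Its free power $\mu^{\boxtimes p}$, for $p\ge1$, and its multiplicative Boolean power $\mu^{[q]}$, for $q>0$, are characterized by

$$
\Sigma_{\mu^{\boxtimes p}}=(\Sigma_\mu)^p\ \text{ near }0,\qquad k_{\mu^{[q]}}=(k_\mu)^q\ \text{ on }\mathbb D
$$

(see [4, 11]). As in [15], both powers are chosen to have positive mean. That is, we take the branches that are positive at $0$. The Arizmendi–Hasebe map [3] is

$$
\mathbb M_t(\mu)=\big(\mu^{\boxtimes(1+t)}\big)^{[1/(1+t)]}.
$$

**Theorem** (Zhong [15, Theorem 1.1]). *Let $\mu\in\mathcal M^*$ and $\nu\in\mathcal M$ satisfy*

$$
\Sigma_\lambda(\eta_\nu(z))=\frac z{\eta_\mu(z)},\qquad z\in\mathbb D .
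$$

*Then, for every $t\ge0$,*

$$
\Sigma_\lambda(\eta_{\nu\boxtimes\lambda_t}(z))=\frac z{\eta_{\mathbb M_t(\mu)}(z)},\qquad z\in\mathbb D .
$$

At $z=0$ the hypothesis says that $\mu$ has mean $e^{-1/2}>0$, so the conventions above apply.

## 2. Earlier proofs and what is new

The additive prototype is due to Belinschi and Nica [7], who proved it by comparing two subordination functions.

**Zhong's proof** [15, §3] follows the same plan. It starts from Voiculescu's formula $\Sigma_{\alpha\boxtimes\beta}=\Sigma_\alpha\Sigma_\beta$ [14]. It takes one subordination function from Biane's theorem [10] and another from the Belinschi–Bercovici construction of $\mu^{\boxtimes(1+t)}$ [4], and shows that they coincide. When $\nu$ has mean zero, the first function is not unique. That case uses the multivalued $S$-transform of Raj Rao–Speicher [13] and Arizmendi [2], a Denjoy–Wolff argument that selects a "principal" subordination function, and a weak approximation.

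**General subordination** can shorten the mean-zero step. One quotes the theorem of Belinschi and Bercovici [5, Theorem 3.2], which allows arbitrary means (see also [6, Theorem 2.2]). The resulting proof still rests on two global subordination theorems.

**The wrapping map** of Anshelevich and Arizmendi [1] gives another route to identities of this kind. It transfers additive results from a class of measures on $\mathbb R$ to the circle. This requires both the additive result and the transfer theory. The class is mapped onto $\mathcal M^*$, so the method does not directly reach $\nu\notin\mathcal M^*$.

**What is new** here is the proof. We write down an explicit candidate for $\mu^{\boxtimes(1+t)}$, which is a probability measure by (H), and identify it by one substitution near $0$. As a result:

1. No subordination function is constructed, continued to the disc, or compared with another.
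2. The function $\eta_\nu$ is never inverted. Measures of mean zero, including Haar measure, need no branched inverse and no approximation.
3. No theorem of free probability is quoted. Neither Voiculescu's formula nor the existence of $\mu^{\boxtimes(1+t)}$ is assumed; both follow from the argument.

The identity in the lemma below is known. For nonzero means it restates Voiculescu's formula. It appears as [15, Lemma 3.3] and is extended by approximation in the proof of [15, Corollary 3.13], as one step towards identifying the subordination functions. Our point is that this local identity alone gives the theorem. We prove it from scratch by Haagerup's method of centred resolvents [12], normalized so that only one of the two variables needs a nonzero mean.

## 3. The proof

**Lemma.** *Let $\alpha,\beta\in\mathcal M$, where $\beta$ has nonzero mean. For all $z$ near $0$,*

$$
\eta_{\alpha\boxtimes\beta}\big(z\,\Sigma_\beta(\eta_\alpha(z))\big)=\eta_\alpha(z).
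$$

*Proof.* Let $a,b$ be free unitaries with laws $\alpha,\beta$. For small $z$, put $w=\eta_\alpha(z)$ and $s=\Sigma_\beta(w)$, so that $\eta_\beta(ws)=w$. Define

$$
A=(1-za)^{-1}(za-w)\in C^*(a),\qquad B=(sb-1)(1-wsb)^{-1}\in C^*(b).
$$

Then

$$
1+A=(1-w)(1-za)^{-1},\qquad 1+wB=(1-w)(1-wsb)^{-1}. \tag{2}
$$

By (1), both right-hand sides have expectation $1$. Hence $A$ and $B$ are centred. (If $w=0$, then $B=b/\varphi(b)-1$, which is also centred.)

Multiplying out gives

$$
\begin{aligned}
(1-za)(1-AB)(1-wsb)&=(1-za)(1-wsb)-(za-w)(sb-1)\\
&=(1-w)(1-zs\,ab).
\end{aligned}
$$

As $z\to0$, we have $\|A\|\to0$ while $\|B\|$ stays bounded, so $\|AB\|<1$ for small $z$. Invert the last identity, multiply by $(1-w)^2$, and use (2):

$$
(1-w)(1-zs\,ab)^{-1}=(1+wB)\sum_{n\ge0}(AB)^n\,(1+A).
$$

Apart from the term $1$, every term on the right is a scalar multiple of an alternating product of $A$'s and $B$'s. These products are centred, by freeness. Applying $\varphi$ gives $\varphi\big((1-zs\,ab)^{-1}\big)=1/(1-w)$. By (1), this says $\eta_{\alpha\boxtimes\beta}(zs)=w$. ∎

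**Proof of the Theorem.** Put $u=g\circ\eta_\nu$ and $v=g\circ\eta_{\nu\boxtimes\lambda_t}$. Both have positive real part on $\mathbb D$ and equal $1/2$ at $0$. The hypothesis is $\eta_\mu(z)=ze^{-u(z)}$, and the claim is $k_{\mathbb M_t(\mu)}=e^{v}$.

By (H), there is a measure $\rho\in\mathcal M^*$ of positive mean with

$$
\eta_\rho(z)=z\,e^{-(1+t)v(z)},\qquad z\in\mathbb D. \tag{3}
$$

Its Boolean power $\rho^{[1/(1+t)]}$, which also exists by (H), has $k$-transform $e^v$. So it suffices to show that $\rho=\mu^{\boxtimes(1+t)}$.

For small $z\neq0$, put $\zeta=ze^{tu(z)}$. The Lemma, with $\alpha=\nu$ and $\beta=\lambda_t$, gives $v(\zeta)=u(z)$. Therefore

$$
\eta_\rho(\zeta)=ze^{tu(z)}e^{-(1+t)u(z)}=\eta_\mu(z). \tag{4}
$$

Call this common value $w$. Since $\eta_\mu'(0)\ne0$, it ranges over a punctured neighbourhood of $0$, and

$$
\Sigma_\mu(w)=\frac zw=e^{u(z)},\qquad \Sigma_\rho(w)=\frac\zeta w=e^{(1+t)u(z)}.
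$$

Thus $\Sigma_\rho=(\Sigma_\mu)^{1+t}$, with the branch that is positive at $0$. Hence $\rho=\mu^{\boxtimes(1+t)}$. ∎

## 4. Complements

The proof is complete, and it does not depend on the following remarks.

### 4.1. The other description of the free power

In [15, §3.5], the free power is specified by $\eta_{\mu^{\boxtimes(1+t)}}=\eta_\mu\circ\omega$, where $\omega$ is the right inverse of $z\mapsto ze^{tu(z)}$ that fixes $0$. Replacing $z$ by $\omega(z)$ in (4) gives $\eta_\rho=\eta_\mu\circ\omega$ near $0$, and hence on $\mathbb D$. So this description gives the same measure $\rho$.

### 4.2. Existence of $\lambda_t$

The statement of the Theorem presupposes the measures $\lambda_t$, which go back to [8]. Their existence is also elementary.

Let $|z|<r<1$. Since $\operatorname{Re}g\ge0$, we have $|ze^{-tg(w)}|<|w|$ on the circle $|w|=r$. By Rouché's theorem, and because $r$ can be taken arbitrarily close to $1$, the equation $w=ze^{-tg(w)}$ has exactly one root $w(z)$ in $\mathbb D$, and this root is simple. It is analytic in $z$ by the implicit function theorem, and $w(0)=0$. By (H), it is the $\eta$-transform of a probability measure. Its local inverse is $w\mapsto we^{tg(w)}$, so that measure has $\Sigma$-transform $e^{tg}$.

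### 4.3. Other semigroups

Sections 3 and 4.2 use only three properties of $g$: it is analytic on $\mathbb D$, it satisfies $\operatorname{Re}g\ge0$, and $g(0)$ is real. For any such $g$, let $\tau_t$ be the measure with $\Sigma_{\tau_t}=e^{tg}$. The same proof shows, for every $\nu\in\mathcal M$, that

$$
k_\mu=\Sigma_{\tau_1}\circ\eta_\nu\quad\Longrightarrow\quad k_{\mathbb M_t(\mu)}=\Sigma_{\tau_1}\circ\eta_{\nu\boxtimes\tau_t}\qquad(t\ge0).
$$

If $g(0)$ is not real, this still holds provided the two powers are taken with the branches $\log\Sigma_\mu(0)=g(0)$ and $\log k_\rho(0)=(1+t)g(0)$. This is the counterpart of the additive statement in [15, §2.3]. Compare also [1]; we claim no priority for the formulation.

### 4.4. The half-line

The same substitution proves the companion result [15, Theorem 4.5] for measures on $[0,\infty)$. Since these may have unbounded support, we use the following standard facts in place of the Lemma and (H).

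- For $\alpha\ne\delta_0$, the function $\eta_\alpha$ is analytic on $\mathbb C\setminus[0,\infty)$ and strictly increasing on $(-\infty,0)$, with $\eta_\alpha(0-)=0$.
- For $\alpha,\beta\neq\delta_0$, one has $\Sigma_{\alpha\boxtimes\beta}=\Sigma_\alpha\Sigma_\beta$ at small negative arguments [9].
- For $\mu\ne\delta_0$, the measures $\rho=\mu^{\boxtimes(1+t)}$ and $\mathbb M_t(\mu)$ exist. They satisfy $\Sigma_\rho=\Sigma_\mu^{1+t}$ and $k_{\mathbb M_t(\mu)}=k_\rho^{1/(1+t)}$, with positive powers at negative arguments [3, 4].

Here $\Sigma_{\lambda_t}=e^{tg}$ with $g(w)=\frac12\frac{w+1}{w-1}$. Define $u$ and $v$ as before and assume $k_\mu=e^u$. For small $z<0$, put $\zeta=ze^{tu(z)}$ and $w=\eta_\mu(z)$.

The product formula, evaluated at $\eta_\nu(z)$, gives $v(\zeta)=u(z)$. If $\nu=\delta_0$, this equality holds because both sides are $-1/2$. Since $\Sigma_\mu(w)=e^{u(z)}$, we also have $\eta_\rho^{-1}(w)=we^{(1+t)u(z)}=\zeta$. Hence

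$$
k_\rho(\zeta)=\zeta/w=e^{(1+t)v(\zeta)}.
$$

Thus $k_{\mathbb M_t(\mu)}=e^v$ on an interval $(-\varepsilon,0)$. By the identity theorem, this holds on all of $\mathbb C\setminus[0,\infty)$.
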